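\documentclass[aps,pre,twocolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\begin{document}

\title{Gaussian core, exact tails, and a dynamical phase transition in fractional Laplace motion with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional Laplace motion (FLM) is fractional Brownian motion run on a gamma clock. We derive one expression for its probability density function (PDF) with external or internal drift and prove that the relative error is $O(1/t)$ on the entire real line, for every Hurst exponent $H$. The width of the region in which the PDF is asymptotically Gaussian is $t^{H+1/4}$ for an external drift, in place of the earlier estimate $t^{H+1/2}$. For an internal drift it is $t^{2/3}$, $t^{4H/3}$, or $t^{H+1/4}$, with changes of regime at $H=1/2$ and $H=3/4$. We obtain both tails for all $H$. For $H<1/2$ an internal drift gives them different stretching exponents, $1$ and $2-2H$. A strong internal drift produces a first-order transition in the rate function if and only if $H>(2+\sqrt2)/4$, and we find the critical drift in closed form. Finally, we determine the exact asymptotic probability of crossing a distant level within a given time. Without drift and for $H<1/2$ it is $1/(2H)$ times the probability of ending beyond that level, which solves a problem left open by Arendarczyk and D\k{e}bicki.
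\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Tracer particles in cells, gels, and porous media often depart from Brownian motion in two ways at once. Their mean-squared displacement (MSD) grows nonlinearly in time, and the probability density function (PDF) of their displacements is not Gaussian \cite{metz14,chec17}. A common shape is a Gaussian center flanked by more slowly decaying tails. To compare such a PDF with a model one needs to know where the center ends and what form the tails take.

For continuous time random walks these questions have been addressed by large deviation and saddle-point methods \cite{bark20,pach21,hamd24}, also in the presence of a bias \cite{buro22}. Motion with long-ranged correlations is instead commonly described by fractional Brownian motion (FBM) with Hurst exponent $0<H<1$ \cite{mand68}, which is Gaussian. Subordinating FBM to a gamma process retains the correlations and removes the Gaussianity. The resulting fractional Laplace motion (FLM) was proposed for hydraulic conductivity data \cite{meer04}. Its moments, its covariance, and its tails in the absence of drift are known \cite{kozu06,kuma17}.

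Wang, Liang, Chechkin, and Metzler \cite{wang24} added either an external drift, acting in laboratory time, or an internal drift, acting in operational time. For the external drift they solved the saddle-point equation in two opposite limits and located the boundary between Gaussian and non-Gaussian behavior at a distance $t^{H+1/2}$ from the mean. For the internal drift they found the tails at $H=1/2$, while the Gaussian form of the center was assumed and compared with simulations.

The extremes of drift-free FLM were studied by Arendarczyk and D\k{e}bicki \cite{aren11}. They obtained the exact tail of the maximum over a finite time for $H>1/2$. For $H<1/2$ their upper and lower bounds differ by a power of the level, and they conjectured that for $H\le1/2$ the jumps of the gamma process affect the answer. Related work treats maxima over an entire random interval \cite{debi14} and the infinite-horizon ruin of FBM inspected at random times \cite{jasn23}.

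Here we describe the PDF for all $H$ and both types of drift by one formula with a controlled relative error. From it we obtain the sharp width of the Gaussian core, the profile with which the PDF leaves it, and both tails. The formula is uniform even in the drift as long as $H$ is below
\begin{equation}
\label{Hc}
H_c=\frac{2+\sqrt2}{4}\approx0.854.
\end{equation}
Above $H_c$ a strong internal drift causes a first-order dynamical phase transition. We also solve the problem of Ref.~\cite{aren11}, with an arbitrary internal drift. All results are analytical.

Section~\ref{sec2} introduces the model and the uniform formula. The external and internal drifts are treated in Secs.~\ref{sec3} and \ref{sec4}, and the maximum in Sec.~\ref{sec5}. We discuss the results in Sec.~\ref{sec6}. The longer proofs are collected in three appendices.

\section{Statistical properties of FLM with drift}
\label{sec2}

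In the dimensionless units of Ref.~\cite{wang24} the process is
\begin{equation}
\label{model}
X(t)=v_et+vs(t)+B_H(s(t)),
\end{equation}
with external drift $v_e$ and internal drift $v$. The FBM $B_H(s)$ has variance $s^{2H}$. The gamma process $s(t)$ is independent of it and has the PDF $h(s,t)=s^{t-1}e^{-s}/\Gamma(t)$. The external drift only shifts the PDF by $v_et$, so we set $v_e=0$ except in Sec.~\ref{sec3}. Then
\begin{equation}
\label{pdf}
P(x,t)=\int_0^\infty\frac{s^{t-H-1}}{\sqrt{2\pi}\,\Gamma(t)}
\exp\left(-\frac{(x-vs)^2}{2s^{2H}}-s\right)ds,
\end{equation}
which is invariant under $(x,v)\to(-x,-v)$. Below, $c$ and $C$ are positive constants that may change from line to line. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $c\le A/B\le C$.

We introduce the variables
\begin{equation}
\label{scaling}
y=\frac{x}{t^{H+1/2}},\quad w=vt^{1/2-H},\quad r=e^\rho=\frac st.
\end{equation}
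Here $w^2$ is the ratio of the two contributions to the long time MSD $\sigma^2=t^{2H}+v^2t$ \cite{wang24}. Equation~(\ref{pdf}) becomes, without approximation,
\begin{align}
\label{exact}
P(x,t)&=\frac{t^{t-H}e^{-t}}{\sqrt{2\pi}\,\Gamma(t)}
\int_{-\infty}^\infty e^{-H\rho-tf(\rho)}d\rho,\\
\label{f}
f(\rho)&=\tfrac12(a-b)^2+r-1-\ln r,
\end{align}
where $a=yr^{-H}$ and $b=wr^{1-H}$. The saddle-point equation $f'(\rho)=0$ reads
\begin{equation}
\label{saddle}
r-1=(a-b)[Ha+(1-H)b].
\end{equation}
With the abbreviation $k=2H-1$, the curvature is
\begin{equation}
\label{curv}
f''(\rho)=2H^2a^2-k^2ab+2(1-H)^2b^2+r.
\end{equation}

Let $I(y,w)=\min_\rho f$. Ordinary Laplace asymptotics gives $-t^{-1}\ln P\to I$ at fixed $y$ and $w$, so that $I$ is the rate function \cite{touc09}. If $r_*$ and $D$ are the values of $r$ and $f''$ at the minimum, the saddle-point approximation is
\begin{equation}
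\label{Psp}
P_{\rm sp}(x,t)=\mathscr N(t)\frac{e^{-tI(y,w)}}{r_*^H\sqrt D},\quad
\mathscr N(t)=\frac{t^{t-H-1/2}}{e^t\,\Gamma(t)}.
\end{equation}
By Stirling's formula, $\mathscr N(t)=(2\pi t^{2H})^{-1/2}[1+O(1/t)]$.

Our first result is that Eq.~(\ref{Psp}) holds uniformly. Suppose that
\begin{equation}
\label{cond}
H<H_c,\quad\text{or}\quad|w|\le1,\quad\text{or}\quad y(y-w)\ge0.
\end{equation}
Then Eq.~(\ref{saddle}) has exactly one solution, $D\ge c$, and
\begin{equation}
\label{uniform}
\left|\frac{P(x,t)}{P_{\rm sp}(x,t)}-1\right|\le\frac{C}{tD}
\quad\text{for all }t\ge1,
\end{equation}
where $c$ and $C$ depend on $H$ alone. For a given $0<t<1$ the same bound holds once $|y|$ is large enough. The proof is given in App.~\ref{app-a}.

For $H<H_c$ the relative error is thus at most $C/t$ for all positions and all drifts. For $H\ge H_c$ the same is true for all positions when $t\ge\max(1,|v|^{2/k})$. Uniform relative errors are familiar for sums of independent variables \cite{dani54,jens95}, but that theory does not apply to FLM with $H\ne1/2$.

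\section{External drift}
\label{sec3}

For $v=0$ we have $y=(x-v_et)/t^{H+1/2}$, and Eq.~(\ref{saddle}) is solved parametrically by
\begin{align}
\label{ext1}
y^2&=\frac{r^{2H}(r-1)}{H},\quad r\ge1,\\
\label{ext2}
I&=\frac{1+2H}{2H}(r-1)-\ln r.
\end{align}
Equation~(\ref{uniform}) gives, uniformly in $x$,
\begin{equation}
\label{ext3}
P(x,t)=\frac{e^{-tI}\,[1+O(1/t)]}{(tr)^H\sqrt{2\pi[(1+2H)r-2H]}}.
\end{equation}
This covers the two limits of Ref.~\cite{wang24} and the whole range between them.

For small $y$ we have $r=1+Hy^2+O(y^4)$. Since $dI/dy=yr^{-2H}$,
\begin{equation}
I=\tfrac12y^2-\tfrac12H^2y^4+O(y^6).
\end{equation}
Let $P_G$ be the Gaussian PDF with the mean of $X(t)$ and variance $\sigma^2$. Setting $x-v_et=\xi t^{H+1/4}$, that is, $y=\xi t^{-1/4}$, we find
\begin{equation}
\label{extcore}
\lim_{t\to\infty}\frac{P(x,t)}{P_G(x,t)}=\exp\left(\frac{H^2\xi^4}{2}\right),
\end{equation}
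uniformly for bounded $\xi$. Hence $P/P_G\to1$ uniformly on $|x-v_et|\le L(t)$ if and only if $L(t)=o(t^{H+1/4})$.

The larger scale $t^{H+1/2}$ of Ref.~\cite{wang24} is the one on which the leading term of $\ln P$ ceases to be quadratic. There the Gaussian underestimates the PDF by a factor exponential in $t$. Indeed, for fixed $y\ne0$ we have $f'(0)=-Hy^2\ne0$, and so $I<f(0)=y^2/2$.

\section{Internal drift}
\label{sec4}

\subsection{The Gaussian core}

We define
\begin{equation}
z=\frac{x-vt}{\sigma},\quad\varepsilon=\frac z{\sqrt t},\quad
n=\frac{v\sqrt t}{\sigma},\quad m=\frac{t^H}{\sigma},
\end{equation}
so that $n^2+m^2=1$ and $\varepsilon=m(y-w)$. In terms of $\lambda=(a-b)/(mr^H)$, the saddle point is determined by
\begin{align}
\label{sys1}
r-1&=n\lambda r+Hm^2\lambda^2r^{2H},\\
\label{sys2}
\varepsilon&=n(r-1)+m^2\lambda r^{2H}.
\end{align}
Moreover, $dI/d\varepsilon=m^{-1}\partial_yf=\lambda$.

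At $(r,\lambda)=(1,0)$ the Jacobian of this system is $n^2+m^2=1$. By the implicit function theorem, $r$ and $\lambda$ are analytic for $|\varepsilon|\le c$, uniformly in $n\in[-1,1]$. Iteration of Eq.~(\ref{sys1}) gives
\begin{align}
r={}&1+n\lambda+(n^2+Hm^2)\lambda^2\nonumber\\
&+n[n^2+H(1+2H)m^2]\lambda^3+O(\lambda^4).
\end{align}
Equation~(\ref{sys2}) becomes $\varepsilon=\lambda+\alpha\lambda^2+\beta\lambda^3+O(\lambda^4)$, with
\begin{align}
\alpha&=n(n^2+3Hm^2),\\
\beta&=n^4+2H(1+2H)n^2m^2+2H^2m^4.
\end{align}
Inverting this series and integrating, we get
\begin{equation}
\label{Iexp}
I=\frac{\varepsilon^2}{2}-\frac{\alpha\varepsilon^3}{3}
-\frac{(\beta-2\alpha^2)\varepsilon^4}{4}+O(|\varepsilon|^5).
\end{equation}

Both $ma$ and $mb$ equal $n+O(\varepsilon)$, so that Eq.~(\ref{curv}) gives $m^2D=1+O(\varepsilon)$. For any fixed $v$, condition (\ref{cond}) holds at long times. Therefore Eq.~(\ref{uniform}) yields, for $|z|\le c\sqrt t$,
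\begin{align}
\ln\frac{P}{P_G}={}&\frac{\alpha z^3}{3\sqrt t}+\frac{(\beta-2\alpha^2)z^4}{4t}\nonumber\\
&+O\left(\frac1t+\frac{|z|}{\sqrt t}+\frac{|z|^5}{t^{3/2}}\right).
\label{cramer}
\end{align}
In particular, this proves the Gaussian form assumed in Ref.~\cite{wang24}.

The remainder in Eq.~(\ref{cramer}) tends to zero for $z=O(t^{1/4})$. Let $v\ne0$ be fixed. For $H\le1/2$ the coefficient $\alpha$ has a nonzero limit, and the cubic term is of order one at $|z|\asymp t^{1/6}$. For $H>1/2$ we have $\alpha\sim3Hvt^{1/2-H}$ and $\beta\to2H^2$. The cubic term is then of order one at $|z|\asymp t^{H/3}$ and the quartic term at $|z|\asymp t^{1/4}$. Substitution gives
\begin{equation}
\label{core}
\lim_{t\to\infty}\frac{P(vt+\xi t^\nu,t)}{P_G(vt+\xi t^\nu,t)}=e^{\Phi(\xi)},
\end{equation}
uniformly for bounded $\xi$, with $\nu$ and $\Phi$ listed in Table~\ref{tab}.

\begin{table}
\caption{Exponent $\nu$ of the width of the Gaussian core and crossover function $\Phi$ in Eq.~(\ref{core}), for an internal drift $v\ne0$. For $v=0$ the last row holds for all $H$.}
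\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Hurst exponent&$\nu$&$\Phi(\xi)$\\\hline
$H<1/2$&$2/3$&$\xi^3/(3v^3)$\\
$H=1/2$&$2/3$&$v(3+2v^2)\xi^3/[6(1+v^2)^3]$\\
$1/2<H<3/4$&$4H/3$&$Hv\xi^3$\\
$H=3/4$&$1$&$3v\xi^3/4+9\xi^4/32$\\
$H>3/4$&$H+1/4$&$H^2\xi^4/2$
\end{tabular}
\end{ruledtabular}
\end{table}

In each case $\Phi$ is a nonzero polynomial with $\Phi(0)=0$. Consequently, $P/P_G\to1$ uniformly on $|x-vt|\le L(t)$ if and only if $L(t)=o(t^\nu)$. The core is narrower than $t^{H+1/2}$ for $H>1/6$ and wider for $H<1/6$. At $H=1/2$ the increments are independent, and we recover the classical zones $t^{2/3}$ for skewed and $t^{3/4}$ for symmetric summands \cite{ibra71}.

\subsection{The non-Gaussian tails}
\label{tails}

We now fix $t>0$ and $v$, of either sign, and let $x\to+\infty$. The left tail follows by reversing the sign of $v$. We write the exponent in Eq.~(\ref{pdf}) as $-E(s)$, with
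\begin{equation}
\label{E}
E(s)=\tfrac12\zeta^2(s)+s,\quad\zeta(s)=\frac{x-vs}{s^H}.
\end{equation}
The function
\begin{equation}
s^{2H}E'(s)=-\frac{Hx^2}{s}+kvx+(1-H)v^2s+s^{2H}
\end{equation}
increases from $-\infty$ to $+\infty$. Thus $E$ decreases up to the unique root $s_0$ of
\begin{equation}
\label{s0}
s_0^{1+2H}=(x-vs_0)[Hx+(1-H)vs_0]
\end{equation}
and increases beyond it. We put $S(x)=E(s_0)$ and $D_0=s_0^2E''(s_0)$, that is,
\begin{equation}
\label{D0}
D_0=Hx^2s_0^{-2H}+(1-H)v^2s_0^{2-2H}+2Hs_0.
\end{equation}

Equation~(\ref{D0}) shows that $D_0\to\infty$, and that the third derivative of $E$ with respect to $\ln s$ is $O(D_0)$ for $s\asymp s_0$. The saddle point $s_*=tr_*$ solves $sE'(s)=t$, and hence $\ln(s_*/s_0)=O(1/D_0)$. The last condition in (\ref{cond}) holds for large $x$. Replacing $s_*$ by $s_0$ in Eq.~(\ref{Psp}), we obtain the exact tail
\begin{equation}
\label{tail}
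P(x,t)=\frac{s_0^{t-H}e^{-S(x)}}{\Gamma(t)\sqrt{D_0}}\left[1+O\left(\frac1{D_0}\right)\right].
\end{equation}
For $H=1/2$ we have $s_0=x/\sqrt{2+v^2}$ and $S=(\sqrt{2+v^2}-v)x$, in agreement with Ref.~\cite{wang24}.

For other $H$, we divide Eq.~(\ref{s0}) by $x^2$. If $H>1/2$, this shows that $s_0/x\to0$. If $H<1/2$ and $v\ne0$, it shows that $s_0/x$ tends to the positive zero of the right-hand side. We denote the resulting leading term of $s_0$ by $\hat s$. With $G=\hat sE'(\hat s)$, a Taylor expansion in $\ln s$ gives
\begin{equation}
S=E(\hat s)-\frac{G^2}{2D_0}\left[1+O\left(\frac{|G|}{D_0}\right)\right].
\end{equation}
There are three cases.

(i) For $H>1/2$, or for $v=0$, we have $\hat s=(Hx^2)^{1/(1+2H)}$, $D_0\sim(1+2H)\hat s$, and $G=O(|v|\hat s^{3/2-H})$. Therefore
\begin{equation}
\label{S1}
S=\frac{1+2H}{2H}\hat s-\frac{v}{\sqrt H}\hat s^{3/2-H}+O(v^2\hat s^{2-2H}).
\end{equation}
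At $v=0$ this reproduces the tail of Ref.~\cite{kozu06}. The drift leaves the stretching exponent $2/(1+2H)$ unchanged, but the ratio of the downstream to the upstream tail diverges.

(ii) For $H<1/2$ and $v>0$, the downstream tail, we have $\hat s=x/v$, $D_0\sim v^2\hat s^{2-2H}$, and $G=\hat s$. Therefore
\begin{equation}
\label{S2}
S=\frac xv-\frac{1}{2v^2}\left(\frac xv\right)^{2H}+O(x^{4H-1}).
\end{equation}

(iii) For $H<1/2$ and $v<0$, the upstream tail, we have $\hat s=Hx/[(1-H)|v|]$, $D_0\sim(1-H)v^2\hat s^{2-2H}/H$, and again $G=\hat s$. Therefore
\begin{equation}
\label{S3}
S=\frac{v^2\hat s^{2-2H}}{2H^2}+\hat s-\frac{H\hat s^{2H}}{2(1-H)v^2}+O(x^{4H-1}).
\end{equation}

For subdiffusive FBM an arbitrarily weak internal drift thus replaces the exponent $2/(1+2H)$ by $1$ downstream and by $2-2H$ upstream. Where the remainders in Eqs.~(\ref{S1})--(\ref{S3}) do not tend to zero, the full value $S=E(s_0)$ has to be kept in Eq.~(\ref{tail}).

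\subsection{The strongly biased case}
\label{transition}

Next we let $t\to\infty$ at fixed $w$, so that both contributions to the MSD remain comparable. For $H>1/2$ this is a limit of strong drift. By symmetry we take $w>0$. We define
\begin{align}
\label{pq}
p(q)&=(1-q)(Hq+1-H),\\
\label{Qq}
Q(q)&=2H^2q^2-k^2q+2(1-H)^2,
\end{align}
and, for $H>H_c$,
\begin{align}
\label{qc}
q_c&=\frac{k^2+\sqrt{k(3k-2)}}{2H(1+2H)},\\
\label{wc}
w_c^2&=[p(q_c)-Q(q_c)]^{1-2H}\,[-Q(q_c)]^{2H-2}.
\end{align}

In App.~\ref{app-b} we prove the following. If $H\le H_c$, or if $H>H_c$ and $w<w_c$, the rate function is analytic in $y$ on the whole real line. If $H>H_c$ and $w>w_c$, it is analytic except at exactly one point $y_*\in(0,w)$. As $y$ increases through $y_*$, the optimal operational time jumps from a value $tr_1$ down to a value $tr_2$, and the slope of the rate function drops by
\begin{equation}
\label{jump}
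\frac1{y_*}\left[k(r_1-r_2)+2(1-H)\ln\frac{r_1}{r_2}\right]>0.
\end{equation}

Such a kink is a first-order dynamical phase transition. It separates two ways in which a particle can lag far behind the mean. For $y>y_*$ it relies more on a slow clock. For $y<y_*$ the clock runs faster and a persistent excursion of the FBM opposes the drift.

The critical drift diverges as $H\to H_c$, equals $w_c\approx2.3$ at $H=0.9$, and tends to $\sqrt3$ as $H\to1$. At $y=y_*$ two nondegenerate minima contribute to Eq.~(\ref{exact}) at the same order, and the single term (\ref{Psp}) has a relative error that does not vanish. The threshold $H_c$ in condition (\ref{cond}) therefore cannot be raised.

\section{First passage over a distant level}
\label{sec5}

The probability that FLM with internal drift has crossed the level $x$ by time $t$ is
\begin{equation}
\mathcal F(x,t)=\Pr\Big[\sup_{0\le t'\le t}X(t')>x\Big].
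\end{equation}
It is not determined by the one-time PDF, since the increments are correlated and the clock skips whole intervals of operational time. In App.~\ref{app-c} we prove that for fixed $t>0$ and $v$, as $x\to+\infty$,
\begin{equation}
\label{max}
\mathcal F(x,t)\sim K\Pr[X(t)>x]\sim\frac{Ks_0^te^{-S(x)}}{\Gamma(t)\zeta(s_0)\sqrt{D_0}},
\end{equation}
where
\begin{equation}
\label{K}
K=\begin{cases}
1,&H\ge1/2\text{ or }v>0,\\
1/(2H),&H<1/2,\ v=0,\\
(1-H)/H,&H<1/2,\ v<0.
\end{cases}
\end{equation}
For $v=0$ and $H\le1/2$ this reads
\begin{equation}
\label{max0}
\mathcal F(x,t)\sim\frac{s_0^{t-1}\exp\left(-\frac{1+2H}{2H}s_0\right)}{2\sqrt{H(1+2H)}\,\Gamma(t)},
\end{equation}
with $s_0=(Hx^2)^{1/(1+2H)}$.

The value $K=1$ for $v=0$ and $H>1/2$ is due to Ref.~\cite{aren11}. For $H=1/2$ FLM is a L\'evy process, for which tail equivalences of this kind are well studied \cite{albi09}. For $H<1/2$, Eq.~(\ref{max0}) closes the gap between the bounds of Ref.~\cite{aren11} and confirms the conjectured role of the jumps.

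The proof shows how $K$ arises. A crossing is likely only within an operational time of order one before the final value $s(t)\approx s_0$. Crossings at two operational times are distinct events when these are much farther apart than $s_0\zeta(s_0)^{-1/H}$. The values visited by the clock form a geometrically distributed number of clusters that are distinct in this sense, and $K$ is the mean of that number.

\section{Discussion and Conclusions}
\label{sec6}

We showed that the PDF of FLM with drift is given by the saddle-point expression (\ref{Psp}) with a relative error $O(1/t)$ at all positions. The Gaussian core has the width $t^\nu$ of Table~\ref{tab}. With internal drift it is limited by the skewness for $H<3/4$ and by the kurtosis for $H>3/4$. In all cases $t^\nu$ grows faster than the standard deviation $\sigma$, so the core eventually carries almost all of the probability. This is consistent with the convergence of the kurtosis to its Gaussian value found in Refs.~\cite{kozu06,wang24}.

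The two types of drift give the same mean but very different rare events. An external drift only translates the PDF. An internal drift changes both tail exponents for $H<1/2$, and for $H>H_c$ it can make the rate function nonconvex.

Three restrictions should be kept in mind. First, the transition is sharp only in the limit $t\to\infty$ at fixed $w$. For a fixed large drift, the condition $|w|>w_c$ confines it to the window $1\ll t<(|v|/w_c)^{2/k}$. Second, Eq.~(\ref{max}) is a limit for which we have not established a rate. Since $K$ is a ratio of logarithms, we expect the approach to be slow. Third, Eq.~(\ref{max}) does not include an external drift, which does not act on the maximum as a simple shift.

The curvature argument that singles out $H_c$ rests mainly on the Gaussian part of the exponent (\ref{f}). It would be interesting to see whether the same threshold appears for other random clocks, such as those of Refs.~\cite{chec17,lian23}.

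\appendix

\section{Uniform asymptotic behavior of $P(x,t)$}
\label{app-a}

We prove Eq.~(\ref{uniform}). By symmetry we take $w\ge0$, so that $b\ge0$. All constants depend on $H$ only. We put $M=a^2+b^2+r$.

\subsection{The saddle point}

We first show that $f''\ge cM$ at every solution of Eq.~(\ref{saddle}). Equation~(\ref{curv}) can be rewritten as
\begin{align}
f''={}&r+[Ha+(1-H)b]^2\nonumber\\
&+(a-b)[H^2a-(1-H)^2b].
\label{A1}
\end{align}
At a saddle point, elimination of $r$ gives
\begin{align}
f''={}&1+[Ha+(1-H)b]^2\nonumber\\
&+H(a-b)[(1+H)a+(1-H)b].
\label{A2}
\end{align}
If $a\le0$, the claim follows directly from Eq.~(\ref{curv}). If $a\ge b$, Eq.~(\ref{A2}) gives $f''\ge1+H^2a^2$, while Eq.~(\ref{saddle}) gives $r\le1+a^2$ and thus $M\le1+3a^2$.

There remains the case $0<a<b$. Then $r<1$ by Eq.~(\ref{saddle}), and $y/w=ra/b\in(0,1)$. One of the first two conditions in (\ref{cond}) must therefore hold.

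For $H\le1/2$ the last term of Eq.~(\ref{A1}) is nonnegative, so $f''\ge r+(1-H)^2b^2\ge cM$.

For $1/2<H<H_c$ we have $k^2<1/2$, which is equivalent to $k^2<4H(1-H)$. The quadratic form in Eq.~(\ref{curv}) is then positive definite.

For $w\le1$ we have $b\le1$ and $M\le3$. The positive numbers $(1+H)(b-a)$ and $(1+H)a+(1-H)b$ add up to $2b$, so their product is at most $b^2$. Equation~(\ref{A2}) gives $f''\ge1-H/(1+H)\ge1/2$.

This proves the claim. Every stationary point of $f$ is thus a strict minimum. Since $f\to\infty$ as $\rho\to\pm\infty$, there is exactly one, and $f$ is monotonic on either side of it.

From now on $a$, $b$, $r$, and $M$ denote the values at this point. Equation~(\ref{saddle}) is equivalent to $1+Ha^2=r+(1-H)b^2+kab$. Absorbing $|kab|$ by Young's inequality, once on each side, we find
\begin{equation}
\label{A3}
1+a^2\asymp r+b^2\asymp M\asymp D.
\end{equation}
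In particular, $D\ge c$.

\subsection{The integral}

Let $F(\eta)=f(\ln r+\eta)-I$ and $\Lambda=tD$. We have to show that
\begin{equation}
\label{A4}
\int_{-\infty}^\infty e^{-H\eta-tF(\eta)}d\eta
=\sqrt{\frac{2\pi}{\Lambda}}\left[1+O\left(\frac1\Lambda\right)\right].
\end{equation}
The second and higher derivatives of $F$ are linear combinations of $a^2e^{-2H\eta}$, $abe^{-k\eta}$, $b^2e^{2(1-H)\eta}$, and $re^\eta$. The third and fourth derivatives are therefore bounded by $CD$ for $|\eta|\le1$. There we can write $F=D\eta^2/2+F_o+F_e$, where $F_o$ is odd, $F_e$ is even, $|F_o|\le CD|\eta|^3$, and $|F_e|\le CD\eta^4$.

We choose $\eta_0=\eta_0(H)\le1$ such that $|F_o|+|F_e|\le D\eta^2/4$ for $|\eta|\le\eta_0$. On this interval the even part of the integrand is $e^{-\Lambda\eta^2/2-tF_e}\cosh(H\eta+tF_o)$. It differs from $e^{-\Lambda\eta^2/2}$ by at most
\begin{equation}
C(\eta^2+\Lambda\eta^4+\Lambda^2\eta^6)e^{-\Lambda\eta^2/4},
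\end{equation}
whose integral is $O(\Lambda^{-3/2})$. The interval $|\eta|\le\eta_0$ thus gives the right-hand side of Eq.~(\ref{A4}).

For $|\eta|\ge\eta_0$ monotonicity gives $F\ge cM$. In addition, the inequality $(A-B)^2\ge A^2/2-B^2$ yields
\begin{align}
F(\eta)&\ge\tfrac14(r+b^2)e^{(1-H)\eta}-\eta-CM,&\eta&>0,\\
F(\eta)&\ge\tfrac14a^2e^{2H|\eta|}+|\eta|-CM,&\eta&<0.
\end{align}
We use these bounds for large $|\eta|$ and $F\ge cM$ on the remaining bounded range. With Eq.~(\ref{A3}) it follows that $F\ge cD\eta^2$ for $\eta\ge\eta_0$, and also for $\eta\le-\eta_0$ if $|a|\ge1$. These ranges contribute at most $Ce^{-c\Lambda}$, provided $\Lambda$ is bounded below, as it is for $t\ge1$.

If $|a|<1$, then $M\asymp1$. For $\eta\le-\eta_0$ and $t\ge1$ we then have $tF\ge c(t-1)+|\eta|-C$. Since $H<1$, this range also contributes at most $Ce^{-c\Lambda}$. This proves Eq.~(\ref{A4}) for $t\ge1$.

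Finally, $|y|=|a|r^H\le M^{H+1/2}$. For a given $t<1$, a large $|y|$ therefore forces $|a|\ge1$ and $\Lambda\ge1$, and the same argument applies.

\section{Saddle points for $H\ge H_c$}
\label{app-b}

Wherever $f$ has a single stationary point and $f''>0$ there, $I$ is analytic by the implicit function theorem. In view of App.~\ref{app-a} we only need to consider $H\ge H_c$ and $0<y<w$. Every saddle point then has
\begin{equation}
q=\frac ab=\frac{y}{wr}\in(0,1),
\end{equation}
because $a\ge b$ would imply $r\ge1$ and $y\ge w$. Equation~(\ref{saddle}) becomes
\begin{equation}
\label{B1}
r+w^2p(q)r^{2-2H}=1.
\end{equation}
For each $q$ it has a unique solution $r(q)\in(0,1)$, which decreases with $w$. The saddle points are thus the solutions of $Y(q)=y$, where $Y(q)=wq\,r(q)$ runs from $Y(0)=0$ to $Y(1)=w$.

We differentiate Eq.~(\ref{B1}) and use the identity $2(1-H)p-qp'=Q$ to get
\begin{equation}
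\frac{qY'}{Y}=\frac{r+b^2Q}{r+2(1-H)b^2p}.
\end{equation}
The numerator equals $f''$. Since $b^2=(1-r)/p$, it is negative exactly when $Q<0$ and $r<-Q/(p-Q)$. By Eq.~(\ref{B1}) the last inequality is equivalent to
\begin{equation}
w^2>W(q)\equiv(p-Q)^{1-2H}(-Q)^{2H-2},
\end{equation}
and $f''=0$ corresponds to equality.

The polynomial $Q$ takes negative values if and only if $k^2>4H(1-H)$, that is, $H>H_c$. For $H=H_c$ we therefore have $Y'>0$, and $I$ is analytic.

For $H>H_c$ the set $\{Q<0\}$ is an interval inside $(0,1)$, since $Q(0)>0$, $Q(1)=1$, and the vertex of $Q$ lies in $(0,1)$. On this interval $-Q$ and $p-Q$ are positive and strictly concave, and both exponents in $W$ are negative. Hence $\ln W$ is strictly convex, and it diverges at both ends. Its unique minimum satisfies
\begin{equation}
\label{B4}
kQ(Q-p)'+2(1-H)(Q-p)Q'=0.
\end{equation}
The left-hand side factorizes as
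\begin{equation}
2(2Hq-k)\left[H^2(1+2H)q^2-Hk^2q+k(1-H)^2\right].
\end{equation}
By Eq.~(\ref{B4}) the minimum lies between the zeros $k^2/(4H^2)$ of $Q'$ and $k/(1+2H)$ of $(Q-p)'$. Both are smaller than $k/(2H)$ and larger than the vertex $k^2/[2H(1+2H)]$ of the quadratic factor. The minimum is therefore at the larger root of that factor, which is Eq.~(\ref{qc}). Thus $\min W=w_c^2$.

For $w<w_c$ we again have $Y'>0$, and $I$ is analytic. For $w>w_c$ there are $q_1<q_2$ such that $Y$ increases on $(0,q_1)$, decreases on $(q_1,q_2)$, and increases on $(q_2,1)$. The two increasing branches give nondegenerate local minima of $f$, with values $f_1(y)$ and $f_2(y)$. They coexist for $Y(q_2)<y<Y(q_1)$, where $r=y/(wq)$ shows that $r_1>r_2$.

At either end of this range $f$ has only two stationary points. They cannot both be minima, so the nondegenerate one is the unique global minimum. Hence $f_1<f_2$ at $y=Y(q_2)$ and $f_1>f_2$ at $y=Y(q_1)$.

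Along either branch $y\,df_i/dy=a(a-b)$, which by Eq.~(\ref{saddle}) equals $(1-H)(a-b)^2+r_i-1$. With Eq.~(\ref{f}) this gives
\begin{equation}
y\frac{df_i}{dy}=2(1-H)(f_i+\ln r_i)+k(r_i-1).
\end{equation}
At every zero of $f_1-f_2$ its derivative is therefore the positive quantity (\ref{jump}). There is consequently exactly one zero $y_*$. We have $I=f_1$ to its left and $I=f_2$ to its right, which completes the proof.

\section{Asymptotic behavior of $\mathcal F(x,t)$ for $x\to\infty$}
\label{app-c}

Here $H$, $v$, and $t$ are fixed, and constants may depend on them. We write $Z(u)=vu+B_H(u)$ for the parent process, $\zeta_0=\zeta(s_0)$, and $\zeta_+=\max(\zeta,0)$. The standard normal tail $\Psi$ satisfies $z\le-\Psi'(z)/\Psi(z)\le z+1$ for $z\ge0$.

From Eq.~(\ref{s0}) and Sec.~\ref{tails}, $\zeta_0\asymp s_0^\gamma$. Here $\gamma=1/2$ in case (i) and for $H=1/2$, $\gamma=H$ in case (ii), and $\gamma=1-H$ in case (iii). Equation~(\ref{K}) is thus equivalent to
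\begin{equation}
K=\max(1,\gamma/H).
\end{equation}
We also note that $S(x)=o(x^2)$, so terms of order $e^{-cx^2}$ are negligible.

The argument follows the usual scheme for Gaussian extremes, with a union bound from above and a Bonferroni bound from below \cite{pite96}. It uses three standard facts.

(a) The variable $\sup_{[0,1]}B_H$ has a tail bounded by $Ce^{-cz^2}$ \cite{pite96}. Hence $\mu(\theta)=\langle\exp(\theta\sup_{[0,1]}B_H)\rangle$ is finite and continuous, with $\mu(0)=1$.

(b) The gamma bridge $g(\tau)=s(\tau)/s(t)$, $0\le\tau\le t$, is independent of $s(t)$, and $1-g((t-\tau)^-)$ is again such a bridge. Its law is that of the gamma process conditioned on $s(t)=1$. Up to a stopping time $\tau$, on the event $\tau<t$, it has the density $h(1-s(\tau),t-\tau)/h(1,t)$ with respect to the free process \cite{emer04,fitz93}.

(c) The value of the gamma process at its first passage above $d$ exceeds $l>d$ with probability $\int_{[0,d]}U(du)\overline\Pi(l-u)$. Here $U(du)=\int_0^\infty\Pr[s(\tau)\in du]\,d\tau$ and $\overline\Pi(u)=\int_u^\infty e^{-u'}du'/u'$ (Chap.~III of Ref.~\cite{bert96}).

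\subsection{Short intervals}

For $z\ge1$ and $0<\delta\le u$ we claim that
\begin{align}
&\Pr\Big[\sup_{[u-\delta,u]}B_H>zu^H\Big]\nonumber\\
&\qquad\le\left[\Psi(z)+e^{-z^2}\right]\mu\left(2z(\delta/u)^H\right).
\label{C1}
\end{align}
By self-similarity we may take $u=1$. We decompose $B_H(u')=\omega(u')B_H(1)+R(u')$, where $\omega(u')=\langle B_H(u')B_H(1)\rangle\in[0,1]$ and $R$ is independent of $B_H(1)$. Let $R_*\ge0$ be the maximum of $R$ on $[1-\delta,1]$. The conditional mean of $B_H(u')-B_H(1)$ given $R$ is $R(u')$. Jensen's inequality and the stationarity of the increments therefore give $\langle e^{2zR_*}\rangle\le\mu(2z\delta^H)$.

If $R_*\le z/2$, the event in Eq.~(\ref{C1}) requires $B_H(1)>z-R_*$. This has conditional probability at most $\Psi(z)e^{2zR_*}$. By Markov's inequality, $\Pr[R_*>z/2]\le e^{-z^2}\langle e^{2zR_*}\rangle$. Adding the two contributions proves Eq.~(\ref{C1}).

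To include the drift we use $z=\zeta(u)-|v|\delta u^{-H}$. If $\delta\to0$, $\zeta(u)\to\infty$, and $\zeta(u)(\delta/u)^H\to0$, then $\zeta(u)[\zeta(u)-z]\to0$, and
\begin{equation}
\label{C2}
\Pr\Big[\sup_{[u-\delta,u]}Z>x\Big]\le[1+o(1)]\Psi(\zeta(u)).
\end{equation}
If we only assume that $\delta$ is small and $\zeta(u)(\delta/u)^H\le1$, the same probability is at most $Ce^{-\zeta_+^2(u)/2}$. This is trivial for $\zeta(u)\le2$ and follows from Eq.~(\ref{C1}) otherwise.

For $1\le u_1\le x^3$ we cover $[1,u_1]$ by intervals of length $x^{-4/H}$ and use (a) on $[0,1]$. This gives the rough bound
\begin{equation}
\label{C3}
\Pr\Big[\sup_{[0,u_1]}Z>x\Big]\le x^C\max_{1\le u\le u_1}e^{-\zeta_+^2(u)/2}+Ce^{-cx^2}.
\end{equation}

\subsection{Localization of the final operational time}

We fix a small $\chi\in(0,H/2)$ and put
\begin{equation}
\Delta=\frac{s_0^{1+\chi}}{\sqrt{D_0}},\quad J=[s_0-\Delta,s_0+\Delta].
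\end{equation}
Then $\Delta\asymp s_0^{H+\chi}$ in cases (ii) and (iii), and $\Delta\asymp s_0^{1/2+\chi}$ otherwise. In every case $s_0^{2\chi}\ll\Delta\ll\min(s_0,\zeta_0^2)$.

Uniformly for $|u-s_0|\le2\Delta$ we have $E''(u)\sim D_0/s_0^2$, and thus $E'(u)=O(s_0^{2\chi}/\Delta)\to0$. It follows that in this range
\begin{equation}
\label{C4}
(\zeta^2/2)'=E'-1\to-1,\quad\zeta(u)\sim\zeta_0.
\end{equation}
Since $E'<0$ below $s_0$, we also have, for large $x$,
\begin{equation}
\label{C5}
\zeta>0,\quad(\zeta^2/2)'\le-\tfrac12\quad\text{on }(0,s_0+2\Delta].
\end{equation}
Laplace's method on $J$ gives
\begin{equation}
\label{C6}
\int_Jh(s,t)\Psi(\zeta(s))ds\sim\frac{s_0^te^{-S}}{\Gamma(t)\zeta_0\sqrt{D_0}}.
\end{equation}

By the monotonicity of $E$ on either side of $s_0$, we have $E(u)\ge S+cs_0^{2\chi}$ for $|u-s_0|\ge\Delta/2$. The same bound holds for $E_+(u)=\zeta_+^2(u)/2+u$. Indeed, $E_+$ differs from $E$ only for $v>0$ and $u>x/v$. There $E_+(u)\ge E(x/v)$, and $x/v\notin J$ by Eq.~(\ref{C5}).

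Now let $s\notin J$ and $u\le s$. Either $|u-s_0|\ge\Delta/2$ or $s-u\ge\Delta/2$. In both cases
\begin{equation}
\tfrac12\zeta_+^2(u)+s=E_+(u)+s-u\ge S+cs_0^{2\chi}.
\end{equation}
We integrate Eq.~(\ref{C3}), with $u_1=s$, against $h(s,t)$. The ranges $s<1$ and $s>x^3$ add only $O(e^{-cx^2})$. Hence the event $s(t)\notin J$ contributes at most $x^C\exp(-S-cs_0^{2\chi})$ to $\mathcal F$, and so also to $\Pr[X(t)>x]$. This is negligible compared with Eq.~(\ref{C6}), which proves the second relation in Eq.~(\ref{max}).

It remains to compare the conditional crossing probability $\mathcal F_s$, given $s(t)=s$, with $\Psi(\zeta(s))$, uniformly for $s\in J$. By (b), and since $Z$ is continuous, we may take the visited operational times to be $s[1-g(\tau)]$. Here $g$ is a gamma bridge independent of $B_H$.

\subsection{The number of clusters}

Let $\kappa_1>\kappa_2>0$, $d=s^{-\kappa_1}$, and $l=s^{-\kappa_2}$. We put $g_0=0$, and we let $g_{j+1}$ be the value of the bridge at its first passage time $\tau_{j+1}$ above $g_j+d$. Let $N$ be the number of indices $j\ge0$ with $g_j\le l$. We show that, as $s\to\infty$,
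\begin{equation}
\label{C7}
\Pr[N>j]\to\left(1-\frac{\kappa_2}{\kappa_1}\right)^j,\quad
\langle N\rangle\to\frac{\kappa_1}{\kappa_2}.
\end{equation}

Consider first the same construction for the free gamma process, with probabilities denoted by $\Pr_0$. The probability that $s(\tau)\le d$ lies between $e^{-d}d^\tau/\Gamma(1+\tau)$ and $d^\tau/\Gamma(1+\tau)$. Therefore $U([0,d])\sim1/\ln(1/d)$. Also, $\overline\Pi(u)\sim\ln(1/u)$ as $u\to0$. By (c), $\Pr_0[g_1>l/j]\to\kappa_2/\kappa_1$ for every fixed $j\ge1$.

By the strong Markov property the differences $g_{j+1}-g_j$ are independent and identically distributed, so that
\begin{equation}
{\Pr}_0[g_1\le l/j]^j\le{\Pr}_0[g_j\le l]\le{\Pr}_0[g_1\le l]^j.
\end{equation}
This gives the first limit in Eq.~(\ref{C7}) for the free process. It also gives a geometric bound in $j$, uniform for large $s$.

For the bridge, (b) inserts the weight
\begin{equation}
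\frac{\Gamma(t)}{\Gamma(t-\tau_j)}(1-g_j)^{t-\tau_j-1}e^{g_j}
\end{equation}
if $\tau_j<t$, and zero otherwise. On the event $g_j\le l\le1/2$ this weight is bounded by a constant that depends only on $t$. On the same event $\tau_j$ is at most the passage time above $l$, which tends to zero in probability. The weight thus tends to one, and dominated convergence proves both limits in Eq.~(\ref{C7}).

\subsection{Upper and lower bounds}

For the upper bound we take $\kappa_1=K+\chi$ and $\kappa_2=1-\chi$. By Eqs.~(\ref{C3}) and (\ref{C5}), the operational times below $s-s^\chi$ contribute $o(\Psi(\zeta(s)))$ to $\mathcal F_s$.

The visited times in $[s-s^\chi,s]$ are covered by the $N$ intervals $[u_j-\delta,u_j]$, where $u_j=s(1-g_j)$ and $\delta=s^{1-\kappa_1}$. Since $K\ge1$, we have $\delta\to0$. Since $HK\ge\gamma$, we have $\zeta(u_j)(\delta/u_j)^H=O(s^{-H\chi})$. Equation~(\ref{C2}) thus applies uniformly to these intervals, and $\zeta(u_j)\ge\zeta(s)$ by Eq.~(\ref{C5}). A union bound and Eq.~(\ref{C7}) give
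\begin{equation}
\label{C8}
\frac{\mathcal F_s}{\Psi(\zeta(s))}\le\frac{K+\chi}{1-\chi}+o(1).
\end{equation}

If $K=1$, the trivial lower bound $\mathcal F_s\ge\Psi(\zeta(s))$ suffices. If $K=\gamma/H>1$, we take $\kappa_1=K-\chi$ and $\kappa_2=1+\chi$, with $\chi$ so small that $\kappa_1>\kappa_2$. The $N$ points $u_j$ then lie within $s^{-\chi}$ of $s$. By Eq.~(\ref{C4}), given the clock, each event $Z(u_j)>x$ has probability $[1+o(1)]\Psi(\zeta(s))$.

For two distinct points $u$ and $u'$ among them, the correlation coefficient $\varrho$ of $B_H(u)$ and $B_H(u')$ obeys
\begin{equation}
1-\varrho=\frac{|u-u'|^{2H}-(u^H-u'^H)^2}{2(uu')^H}\ge cs^{-2H\kappa_1}.
\end{equation}
Here we used $s^{1-\kappa_1}\le|u-u'|\ll s$. Hence $\zeta^2(s)(1-\varrho)\ge cs^{2H\chi}\to\infty$. If $Z$ exceeds $x$ at both points, the sum of the two standardized Gaussian variables exceeds $2\zeta(s)$. This has probability
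\begin{equation}
\Psi\left(\zeta(s)\sqrt{\frac{2}{1+\varrho}}\right)\le\Psi(\zeta(s))\,e^{-\zeta^2(s)(1-\varrho)/4},
\end{equation}
which is $o(\Psi(\zeta(s)))$.

Bonferroni's inequality for the first $\min(N,j_0)$ points, with $j_0$ fixed, now gives $\mathcal F_s/\Psi(\zeta(s))\ge\langle\min(N,j_0)\rangle-o(1)$. Using Eq.~(\ref{C7}) and then letting $j_0\to\infty$, we obtain
\begin{equation}
\label{C9}
\frac{\mathcal F_s}{\Psi(\zeta(s))}\ge\frac{K-\chi}{1+\chi}-o(1).
\end{equation}
The bounds (\ref{C8}) and (\ref{C9}) are uniform for $s\in J$. Multiplying them by $h(s,t)\Psi(\zeta(s))$, integrating over $J$, and letting first $x\to\infty$ and then $\chi\to0$ proves Eq.~(\ref{max}).

\end{document}
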